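\documentclass[11pt,leqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\ol}{o_L}
\newcommand{\x}{\mathfrak{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\xb}{\Lambda_L(\x)}
\newcommand{\iw}{\ol[[\ol]]}
\newcommand{\dist}{\operatorname{D}(\ol,L)}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\gal}{\operatorname{Gal}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Bounded functions on the character variety are measures]
{A short proof that bounded functions on the character variety are measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

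\begin{document}

\begin{abstract}
Let $L/\Qp$ be a finite extension and let $\xb$ be the ring of functions bounded by $1$
on the character variety $\x$ of $\ol$. Colovi\'c recently proved that $\xb=\iw$. We give
a shorter proof. Beyond the $p$-adic Fourier theory of Schneider and Teitelbaum, its main
tools are Lagrange interpolation and the fact that $\Zp[\mu_{p^n}]$ is the ring of
integers of $\Qp(\mu_{p^n})$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $L$ be a finite extension of $\Qp$ with ring of integers $\ol$. Schneider and
Teitelbaum \cite{ST} organized the locally $L$-analytic characters of $(\ol,+)$ into a
rigid analytic curve $\x$ over $L$, the character variety. Its bounded functions are the
starting point for the $(\varphi,\Gamma)$-modules of Berger, Schneider and Xie \cite{BSX}.

Write $\xb$ for the ring of analytic functions on $\x$ that are defined over $L$ and
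bounded by $1$. Integrating characters against a measure embeds the completed group ring
$\iw$ in $\xb$. Ardakov and Berger \cite[Question 1.1.1]{AB} asked whether this embedding
is onto. Colovi\'c \cite{Col} showed that it is, and Berger, Sprang and Steingart
\cite{BSS} independently settled the case $[L:\Qp]=2$ by another method. The purpose of
this paper is to give a simpler proof of the general result.

\begin{theorem}[Colovi\'c]\label{main}
For every finite extension $L/\Qp$, the map $\iw\to\xb$ is an isomorphism.
\end{theorem}

The proof in \cite{Col} rests on three earlier results. The first is the criterion
\cite[Theorem 3.1.9]{AB}, which reduces the problem to the stability of $\xb$ under an
operator $\psi$. The second is Tate's estimate for traces in a ramified $\Zp$-extension
\cite[Section 3.1]{Tate}. The third is Berger's theorem that the supremum norm on $\x$ can
be computed on torsion points \cite[Theorem D]{Ber}, whose proof constructs unbounded
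auxiliary functions with prescribed zeros and growth.

We use none of these results. Since $\xb$ is a ring, it is enough to show that its
elements are measures with a common denominator, so every estimate is allowed to lose a
constant. This has two effects. We can take traces over $\Qp$ instead of $L$, where they
are explicit and no ramification estimate is needed. And the only analytic input required
is an inequality, Proposition \ref{boundary}, which we prove directly by applying
Lagrange's formula to the powers of a function. We also treat characters of all orders at
once, so that the measure is obtained without passing through $\psi$.

For consequences of Theorem \ref{main} concerning integer valued polynomials, see
\cite[Section 1.5]{AB} and \cite[Corollary 1.2]{Col}.

\subsection{Structure of the paper}
In Section \ref{background} we fix notation, state the interpolation inequality and
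outline the argument. Theorem \ref{main} is deduced in Section \ref{proof}. The inequality
is proved in Section \ref{interpolation}, which does not depend on Section \ref{proof}.

\subsection{Acknowledgements}
The central idea of Section \ref{proof} is due to Colovi\'c
\cite[Propositions 3.4 and 3.7]{Col}: restrict a distribution to the kernel of a character
$\zeta$, test it on the $p$-power roots of $\zeta$, recognize the result as a normalized
cyclotomic trace, and repeat in $[L:\Qp]$ independent directions. He does this for $\zeta$
of order $p$. Proposition \ref{boundary} is a variant of \cite[Proposition 3.7]{Col},
which is derived there from Berger's theorem; the latter extends a theorem of Fresnel and
de Mathan, see the introduction of \cite{Ber}. Only the proof we give for it is our own.
Removing a constant by taking powers is a standard device, used for measures on $\ol$ in
the proof of \cite[Theorem C]{Ber}.

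\subsection{AI Declaration}
The argument and the text of this paper were produced by an AI system.

\section{Notation and background}\label{background}

We normalize the absolute value of $\Cp$ by $|p|=p^{-1}$, and write $\mm$ for the open unit
disk in $\Cp$ and $\mu_{p^n}$ for the group of $p^n$-th roots of unity. Let $d=[L:\Qp]$ and
let $\pi$ be a uniformizer of $L$. Fix a $\Zp$-basis $v_1,\dots,v_d$ of $\ol$. Let
$v_1^*,\dots,v_d^*\in L$ be the dual basis for the trace form, so that
\begin{equation}\label{dualbasis}
 y=\sum_{i=1}^d v_i^*\tr_{L/\Qp}(v_iy)\qquad\text{for all }y\in L.
\end{equation}
Fix an integer $N\ge0$ such that $p^Nv_i^*\in\ol$ for all $i$.

We need two facts about cyclotomic fields \cite[IV, \S4, Proposition 17]{Ser}: the field
$\Qp(\mu_{p^n})$ has Galois group $(\mathbb{Z}/p^n\mathbb{Z})^\times$ over $\Qp$, and its
ring of integers is $\Zp[\mu_{p^n}]$.

\subsection{$p$-adic Fourier theory and the Lubin-Tate isomorphism}
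The points of $\x(\Cp)$ are the locally $L$-analytic characters $\ol\to\Cp^\times$. We
write the group law multiplicatively. Characters of finite order are locally constant, so
they all belong to $\x(\Cp)$; we call them torsion characters. Let $\dist$ be the
convolution algebra of $L$-valued locally $L$-analytic distributions on $\ol$. As usual,
its elements are extended linearly and continuously to $\Cp$-valued functions.

\begin{theorem}[{\cite[Theorem 2.3, Proposition 3.1, Theorem 3.6]{ST}}]\label{ST}
\leavevmode
\begin{enumerate}
\item Sending $\la$ to the function $\chi\mapsto\la(\chi)$ is an isomorphism of
$L$-algebras $\dist\cong\mathscr{O}(\x)$.
\item Over $\Cp$ there is a rigid analytic isomorphism $z\mapsto\kappa_z$ from the open
unit disk to $\x$. It carries the group law $\oplus$ on $\mm$ given by a Lubin-Tate formal
group for $\pi$ to the multiplication of characters.
\end{enumerate}
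\end{theorem}

For $\la\in\dist$ put $\|\la\|=\sup_{\chi\in\x(\Cp)}|\la(\chi)|$, and call $\la$ bounded if
this is finite. By part (1), $\|\la\|=0$ only for $\la=0$, and $\xb$ is the subring of
$\dist$ defined by $\|\la\|\le1$.

\subsection{Measures and restriction}
An element of $\iw$ is the same as a finitely additive $\ol$-valued function on the compact
open subsets $U$ of $\ol$. Integration is a ring homomorphism $\iw\to\xb$. It is injective
because the indicator functions $1_U$ are locally analytic, and we regard it as an
inclusion. Since $\iw\cong\ol[[X_1,\dots,X_d]]$, the ring $\iw/\pi\iw$ is a domain.

The restriction of $\la\in\dist$ to $U$ is the distribution $1_U\la\in\dist$ given by
$h\mapsto\la(1_Uh)$. Suppose that $U=a+\ker\zeta$ for a character $\zeta$ of order $p^k$.
Then $1_U=p^{-k}\sum_{j=0}^{p^k-1}\zeta(a)^{-j}\zeta^j$, and so
\begin{equation}\label{crude}
 \|1_U\la\|\le p^k\|\la\|.
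\end{equation}
In particular $1_U\la$ is bounded whenever $\la$ is.

\subsection{Analytic boundary}
For a torsion character $\zeta\neq1$ let
\[
 B_\zeta=\{\xi\in\x(\Cp):\ \xi^{p^m}=\zeta\text{ for some }m\ge1\}.
\]
The following inequality is proved in Section \ref{interpolation}.

\begin{proposition}\label{boundary}
If $\la\in\dist$ is bounded, then $\|\la\|\le p\,\sup_{\xi\in B_\zeta}|\la(\xi)|$.
\end{proposition}

\subsection{Sketch of the proof}
The aim is to replace $p^k$ in \eqref{crude} by a constant independent of $k$. By
Proposition \ref{boundary} we only have to bound $\la(1_U\xi)$ for $\xi\in B_\zeta$.
Multiplying such a $\xi$ by $1_{\ker\zeta}$ keeps the values of $\xi$ that lie in
$\mu_{p^m}$ and replaces the others by $0$. The normalized trace to $\Qp(\mu_{p^m})$ does
the same thing, and it preserves integrality. This gives the uniform bound. A coset of
$p^k\ol$ is an intersection of $d$ sets of the form $U$, however large $k$ is, so $\la$ is
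a bounded measure. Taking powers of $\la$ then shows that this measure is integral.

\section{Proof of Theorem \ref{main}}\label{proof}

We first show that a uniform bound on restrictions is all that is needed.

\begin{lemma}\label{reduction}
Suppose there is an integer $r\ge0$ such that $p^r1_U\la\in\xb$ whenever $\la\in\xb$ and
$U$ is a coset of the kernel of a nontrivial torsion character. Then $\xb=\iw$.
\end{lemma}

\begin{proof}
Let $\la\in\xb$, $a\in\ol$ and $k\ge1$. Choose a primitive $p^k$-th root of unity $\omega$,
and define characters $\zeta_1,\dots,\zeta_d$ by $\zeta_i(\sum_jx_jv_j)=\omega^{x_i}$ for
$x_j\in\Zp$. The cosets $a+\ker\zeta_i$ intersect in $a+p^k\ol$. Applying the hypothesis
$d$ times gives $p^{rd}1_{a+p^k\ol}\la\in\xb$, and evaluating at the trivial character
gives
\[
 p^{rd}\la(1_{a+p^k\ol})\in\ol.
\]
Hence $p^{rd}\la$ agrees on locally constant functions with an element of $\iw$. Their
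difference is bounded and vanishes at all torsion characters, so it is zero by Proposition
\ref{boundary}. This shows that
\begin{equation}\label{denominator}
 p^{rd}\xb\subseteq\iw.
\end{equation}

Suppose now that some $\la\in\xb$ is not in $\iw$. By \eqref{denominator} we can write
$\la=\pi^{-t}\nu$ with $t\ge1$ and $\nu\in\iw\smallsetminus\pi\iw$. Applying
\eqref{denominator} to $\la^n\in\xb$ gives $p^{rd}\nu^n\in\pi^{tn}\iw$. So $\nu^n\in\pi\iw$
for large $n$, which is impossible because $\iw/\pi\iw$ is a domain.
\end{proof}

Next comes the arithmetic step, which uses that $\la$ is defined over $L$.

\begin{proposition}\label{trace}
Let $\la\in\xb$, let $\zeta\ne1$ be a torsion character and let $U=a+\ker\zeta$. Then
$|\la(1_U\xi)|\le p^N$ for every $\xi\in B_\zeta$.
\end{proposition}

\begin{proof}
Let $p^k$ be the order of $\zeta$, let $\xi^{p^m}=\zeta$ with $m\ge1$, and put $n=m+k$.
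Then $\xi$ and $1_U\xi$ are functions $\ol/p^n\ol\to\Qp(\mu_{p^n})$. For any such function
$h$ set
\[
 \la_i(h)=\sum_{x\in\ol/p^n\ol}\tr_{L/\Qp}\bigl(v_i\,\la(1_{x+p^n\ol})\bigr)\,h(x)
 \ \in\ \Qp(\mu_{p^n}).
\]
By \eqref{dualbasis} we have $\la(h)=\sum_iv_i^*\la_i(h)$. Since $|v_i^*|\le p^N$, it is
enough to prove that $\la_i(1_U\xi)\in\Zp[\mu_{p^n}]$ for each $i$.

Choose $\sigma_1,\dots,\sigma_d\in\gal(\overline{\mathbb{Q}}_p/\Qp)$ extending the $d$
embeddings of $L$. Writing out the trace, we find
\[
 \la_i(\xi)=\sum_{j=1}^d\sigma_j\bigl(v_i\,\la(\sigma_j^{-1}\circ\xi)\bigr).
\]
Each $\sigma_j^{-1}\circ\xi$ is a torsion character and $\|\la\|\le1$. Thus
$|\la_i(\xi)|\le1$, that is, $\la_i(\xi)\in\Zp[\mu_{p^n}]$.

Let $R=p^{-k}\tr_{\Qp(\mu_{p^n})/\Qp(\mu_{p^m})}$. As $m\ge1$, the automorphisms of this
extension act on $\mu_{p^n}$ by $\omega\mapsto\omega^{1+jp^m}$ with $0\le j<p^k$. So for
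$\omega\in\mu_{p^n}$,
\[
 R(\omega)=\omega\cdot p^{-k}\sum_{j=0}^{p^k-1}\bigl(\omega^{p^m}\bigr)^j=
 \begin{cases}\omega&\text{if }\omega^{p^m}=1,\\ 0&\text{otherwise.}\end{cases}
\]
In particular $R$ maps $\Zp[\mu_{p^n}]$ into itself. Now $\xi(x-a)^{p^m}=\zeta(x-a)$ equals
$1$ exactly when $x\in U$, and therefore
\[
 1_U(x)\,\xi(x)=\xi(a)\,R\bigl(\xi(a)^{-1}\xi(x)\bigr).
\]
The map $R$ is $\Qp$-linear and the coefficients in the definition of $\la_i$ lie in $\Qp$.
We conclude that
\[
 \la_i(1_U\xi)=\xi(a)\,R\bigl(\xi(a)^{-1}\la_i(\xi)\bigr)\in\Zp[\mu_{p^n}].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\la$ and $U$ be as in Proposition \ref{trace}. The distribution $1_U\la$ is bounded by
\eqref{crude}, so Propositions \ref{boundary} and \ref{trace} give
$\|1_U\la\|\le p^{N+1}$. Hence Lemma \ref{reduction} applies with $r=N+1$.
\end{proof}

\section{Interpolation on a union of fibers}\label{interpolation}

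It remains to prove Proposition \ref{boundary}. For a power series
$f=\sum_ia_iZ^i\in\Cp[[Z]]$ converging on $\mm$, put $\|f\|=\sup_{z\in\mm}|f(z)|$. Recall
that $\|f\|=\sup_i|a_i|$.

\begin{lemma}\label{lagrange}
Let $S\subset\mm$ be finite and nonempty, and let $P(Z)=\prod_{b\in S}(Z-b)$. If
$\|f\|<\infty$, then for every $z\in\mm$
\[
 |f(z)|\le\max\Bigl\{|P(z)|\,\|f\|,\ \max_{b\in S}\frac{|f(b)|}{|P'(b)|}\Bigr\}.
\]
\end{lemma}

\begin{proof}
For $b\in\mm$ the series $(f-f(b))/(Z-b)$ has $j$-th coefficient
$\sum_{i>j}a_ib^{i-j-1}$, so its norm is at most $\|f\|$. Dividing by the linear factors of
$P$ one after another, we obtain $f=Pg+Q$, where $\|g\|\le\|f\|$ and $Q$ is a polynomial of
degree less than $\#S$. Since $Q=f$ on $S$, Lagrange's formula gives
\[
 f(z)=P(z)g(z)+\sum_{b\in S}\frac{f(b)}{P'(b)}\prod_{b'\in S\smallsetminus\{b\}}(z-b').
\]
The lemma follows because $|z-b'|<1$.
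\end{proof}

We recall some basic properties of the Lubin-Tate group \cite{LT}. Multiplication by $p^m$
is a power series $[p^m](Z)=p^mZ+\cdots\in\ol[[Z]]$ of Weierstrass degree $p^{dm}$, and its
kernel $T_m\subset\mm$ has $p^{dm}$ elements. As in any one-dimensional formal group over
$\ol$, we have $|x\ominus y|=|x-y|$ for $x,y\in\mm$, and $[p^m](z)\to0$ as $m\to\infty$ for
each $z\in\mm$.

\begin{proof}[Proof of Proposition \ref{boundary}]
By Theorem \ref{ST}, $f(z)=\la(\kappa_z)$ is a power series converging on $\mm$, with
$\|f\|=\|\la\|<\infty$. Write $\zeta=\kappa_w$, so that $w\in\mm$ is a torsion point of
some order $p^k>1$. Then $B_\zeta$ corresponds to the union of the fibers
\[
 S_m=\{b\in\mm:[p^m](b)=w\},\qquad m\ge1.
\]
These are disjoint, because the points of $S_m$ have order $p^{m+k}$. Let $s$ be the
supremum of $|f|$ on their union. We must show that $\|f\|\le ps$.

By Weierstrass preparation, $[p^m](Z)-w$ is a unit of $o_{\Cp}[[Z]]$ times a monic
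polynomial of degree $p^{dm}$ with all its roots in $\mm$. The set $S_m$ of these roots is
a coset of $T_m$, so it has $p^{dm}$ elements and the roots are simple. Likewise $[p^m](Z)$
is a unit times $\prod_{t\in T_m}(Z-t)$. Evaluating the first factorization at $z\in\mm$,
and comparing linear terms in the second, we get
\begin{equation}\label{products}
 \prod_{b\in S_m}|z-b|=\bigl|[p^m](z)-w\bigr|,\qquad
 \prod_{0\ne t\in T_m}|t|=p^{-m}.
\end{equation}

Fix $z\in\mm$, and let $P_n(Z)=\prod_{b\in S_1\cup\dots\cup S_n}(Z-b)$. Since
$[p^m](z)\to0$ and $w\neq0$, the first product in \eqref{products} equals $|w|$ for all
large $m$. Hence
\[
 \limsup_{n\to\infty}|P_n(z)|^{1/n}\le|w|.
\]
If $b$ is a root of $P_n$ and $b'$ runs over the other roots, then the $b\ominus b'$ are
distinct nonzero elements of $T_{n+k}$. All elements of $T_{n+k}$ have absolute value less
than $1$, so
\[
 |P_n'(b)|=\prod_{b'\ne b}|b\ominus b'|\ \ge\prod_{0\ne t\in T_{n+k}}|t|=p^{-(n+k)}.
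\]

Now apply Lemma \ref{lagrange} to the function $f^n$ and the polynomial $P_n$:
\[
 |f(z)|^n\le\max\bigl\{|P_n(z)|\,\|f\|^n,\ p^{n+k}s^n\bigr\}.
\]
Taking $n$-th roots and letting $n\to\infty$ gives $|f(z)|\le\max\{|w|\,\|f\|,\,ps\}$. As
$z$ was arbitrary, $\|f\|\le\max\{|w|\,\|f\|,\,ps\}$. Since $|w|<1$ and $\|f\|$ is finite,
this forces $\|f\|\le ps$.
\end{proof}

\begin{remark}
This proof works for every bounded power series $f$ over $\Cp$. Applying the inequality to
$f^n$ gives $\|f\|^n\le ps^n$ for all $n$, so in fact $\|f\|=s$. In particular it also
reproves \cite[Theorem D]{Ber}.
\end{remark}

\end{document}
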